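\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\th{\theta}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\bQ{{\bf Q}}
\def\diam{\mathop{\rm diam}}
\def\dist{\mathop{\rm dist}}
\def\pf{\noindent{\it Proof.}\ }
\def\n{\medskip\noindent}

\begin{document}

\begin{center}
{\bf The transition density of Brownian motion killed on a closed set:\\
two-sided bounds and their exact range of validity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\n{\it AMS Subject classification}: Primary 60J65; Secondary 35K08, 31B25

\n{\it key words}: Dirichlet heat kernel; survival probability; John domain; Denjoy domain

\begin{abstract}
We estimate the transition density $p^A_t(x,y)$ of Brownian motion in $\R^d$ killed on a closed set $A$, which may be unbounded and irregular. If the survival probability is doubling in time, then for all $t,x,y$ the density is bounded above and below by one expression, formed from local Green functions at the scale $\sqrt t$. The two bounds differ only in a constant factor and in the constant of the Gaussian term. The doubling condition is also necessary. It is equivalent to a capacitary John condition, to $p^A_t(x,x)\asymp t^{-d/2}P_x[\sigma_A>t]^2$, and to $p^A_t\le Cp^A_{2t}$. The bounds apply to all John domains, and in particular to the complement of any closed subset of a hyperplane, where the product formula known for inner uniform domains may fail.
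\end{abstract}

\section{Introduction and main results}

Let $A\subset\R^d$, $d\ge2$, be a closed set and $\Om$ its complement. For a standard Brownian motion $(B_t)$ with law $P_x$, let $\sigma_A$ be the hitting time of $A$, $p_t(y-x)$ the free transition density, and $p^A_t(x,y)$ the density of the motion killed at $\sigma_A$. Put $S_t(x)=P_x[\sigma_A>t]$. We give upper and lower bounds for $p^A_t(x,y)$ that have the same form and hold for all $t,x,y$, and we identify the sets $A$ for which they are true.

For bounded non-polar $A$ in the plane, Uchiyama \cite{U}, extending Collet, Mart\'\i nez and San Mart\'\i n \cite{CMM}, proved that
\begin{equation}\label{1}
p^A_t(x,y)\sim p_t(y-x)S_t(x)S_t(y)\qquad(t\to\infty)
\end{equation}
uniformly for $x,y$ of order $O(\sqrt t\,)$ that lie in the unbounded component of $\Om$ and keep away from $A$. The counterpart of (\ref{1}) for all times and all points is
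\begin{equation}\label{2}
p^A_t(x,y)\approx t^{-d/2}S_t(x)S_t(y)\exp\{-b\,d_\Om(x,y)^2/t\}.
\end{equation}
Here $d_\Om$ is the inner distance of $\Om$, and $\approx$ means that both inequalities hold up to constant factors, with two different values of $b>0$. Bounds of this type were obtained by Zhang \cite{Z} for smooth domains, by Varopoulos \cite{V} for Lipschitz domains, and by Grigor'yan and Saloff-Coste \cite{GS} outside a compact set. The most general ones known to us are those of Gyrya and Saloff-Coste \cite{GyS} for unbounded inner uniform domains, and their local version by Lierl and Saloff-Coste \cite{LS}.

Formula (\ref{2}) already fails when $A$ is a hyperplane with a round hole. If $x$ and $y$ face each other through the hole at distance $\sqrt t$ from it, the right side is of order $t^{-d/2}$, whereas the left side is $o(t^{-d/2})$ as $t\to\infty$. When there are several holes, a narrow one nearby competes with a wide one far away. A general formula must therefore compare routes. The earlier results we know for such sets are of other kinds. Aikawa, Hirata and Lundh \cite{AHL} and Ancona \cite{An} control harmonic functions in John domains by finitely many reference points. For subsets of a hyperplane, \cite{CMM2} gives ratio limit theorems with $x,y$ fixed, and \cite{PS} gives parabolic boundary Harnack principles under a Lipschitz condition.

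\medskip
Let $U(x,r)$ be the open ball with centre $x$ and radius $r$. For an open set $V$ let $\tau_V$ be the exit time from $V\setminus A$, $q^V_t$ the density of the motion killed at $\tau_V$, and $g^V=\int_0^\infty q^V_t\,dt$ its Green function. These kernels vanish when an argument is outside $V\setminus A$. Put
$$h_r(x)=P_x[\sigma_A<\sigma_{\partial U(x,r)}],\qquad \Ga_r=\{x\in\Om: h_r(x)\le\eta\},$$
where $\eta\in(0,\frac14]$ depends only on $d$ and is fixed in Lemma \ref{L21}. We call the points of $\Ga_r$ {\it free at scale $r$}. The set $\Ga_r$ decreases in $r$ and contains every point at distance at least $r$ from $A$. Our hypothesis, with constants $M\ge1$ and $0<R\le\infty$, says that from a free point the motion has a fair chance to reach points free at twice the scale:
$$\int_{\Ga_{2r}}g^{U(w,Mr)}(w,u)\,du\ \ge\ \frac{r^2}{M}\qquad\mbox{for all } 0<r\le R,\ w\in\Ga_r.\eqno{\rm (J)}$$

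Partition $\R^d$ into lattice cubes $Q$ of diameter $r/4$, one of them having a vertex at the origin. Let $z_Q$ be the centre of $Q$ and $Q^*=Q\cap\Ga_r$. For a constant $L\ge1$ put $V_Q=U(z_Q,Lr)$ and
$$\om_r(x,Q)=\frac1{r^2}\int_{Q^*}g^{V_Q}(x,u)\,du,\qquad
\om_r(Q',Q)=\frac1{r^d}\int_{Q'^*}\om_r(x,Q)\,dx.$$
These numbers are at most $L^2$ and depend only on the part of $A$ in $V_Q$. For a chain of cubes $\bQ=(Q_1,\dots,Q_n)$, $n\ge1$, and $b>0$ define
$$\Pi_r(x,\bQ,y)=\om_r(x,Q_1)\,\om_r(Q_1,Q_2)\cdots\om_r(Q_{n-1},Q_n)\,\om_r(y,Q_n),$$
$$\Phi^b_t(x,y)=t^{-d/2}\sup_{n,\,\bQ}\ e^{-bn^2}\,\Pi_{\sqrt t}\,(x,\bQ,y).$$

\begin{thm}\label{T1}
Suppose {\rm (J)} holds and let $L\ge4M+6$. There are positive constants $b_1,b_2,C$, depending only on $d,M,L$, such that for all $x,y\in\Om$ and $0<t\le R^2$,
\begin{equation}\label{3}
C^{-1}\Phi^{b_1}_t(x,y)\ \le\ p^A_t(x,y)\ \le\ C\,\Phi^{b_2}_t(x,y),
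\end{equation}
and for $0<\th\le1$,
\begin{equation}\label{4}
p^A_t(x,y)\le e^{C/\th}\,p^A_{(1+\th)t}(x,y).
\end{equation}
\end{thm}

The factor $e^{-bn^2}$ is the Gaussian cost of a route of $n$ steps, and $\Pi$ is the cost of avoiding $A$ along it. The factors of $\Pi$ come from time-independent problems and enter both bounds with the same power, however small they are. The next theorem shows that the hypothesis cannot be weakened. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{thm}\label{T2}
For a closed set $A$ the following are equivalent, the inequalities being required for all $t>0$ and $x,y\in\Om$.

{\rm (i)} $S_t(x)\le C\,S_{2t}(x)$ for some $C$.

{\rm (ii)} $p^A_t(x,x)\asymp p_t(0)\,S_t(x)^2$.

{\rm (iii)} {\rm (J)} holds with $R=\infty$ and some $M$.

{\rm (iv)} {\rm (\ref{3})} holds for some $L,b_1,b_2,C$.

{\rm (v)} $p^A_t(x,y)\le C\,p^A_{2t}(x,y)$ for some $C$.
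\end{thm}

Thus if (\ref{1}) holds in order of magnitude on the diagonal, at all times and all points, then the whole kernel is given by (\ref{3}).

Let $\delta(x)=\dist(x,A)$ and $\kappa\ge1$. We say that $\Om$ is {\it John up to length} $R_0\le\infty$ if from every $x\in\Om$ there starts a $1$-Lipschitz curve $\ga$ in $\Om$ with $\delta(\ga(s))\ge s/\kappa$ for $0\le s\le R_0$. Bounded John domains have this property with $R_0$ finite. The complement of any closed subset of a Lipschitz graph has it with $R_0=\infty$.

\begin{thm}\label{T3}
{\rm (i)} If $\Om$ is John up to length $R_0$, then {\rm (J)} holds with $R=R_0/4\kappa$ and $M=M(d,\kappa)$. Theorem \ref{T1} then remains true with $Q^*$ redefined to be $Q$ if $\dist(Q,A)\ge r$ and empty otherwise.

{\rm (ii)} Let $A$ be any closed subset of the hyperplane $x_d=0$, and use the weights $\om=\om_{\sqrt t}$ of part {\rm (i)}. Let $a_+(x)$ and $a_-(x)$ be the maxima of $\om(x,Q)$ over the cubes above and below the hyperplane. Then for all $t>0$ and $x,y\in\Om$,
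\begin{align*}
t^{d/2}p^A_t(x,y)\approx{}&\big[a_+(x)a_+(y)+a_-(x)a_-(y)\big]\,e^{-b|x-y|^2/t}\\
&+\big[a_+(x)a_-(y)+a_-(x)a_+(y)\big]\sup_{Q,Q'}\om(Q,Q')\,e^{-b(|x-z_Q|^2+|y-z_Q|^2)/t},
\end{align*}
where $Q$ and $Q'$ lie on opposite sides. The constants depend only on $d$ and $L$.
\end{thm}

With the choice in (i), the strong Markov property shows that $\om_r(x,Q)$ is comparable to the harmonic measure of $Q$ in $V_Q\setminus A$ whenever $Q^*=Q$.

\n{\sc Remark 1.} We obtain bounds and not asymptotic equivalences, and $b_1,b_2$ are not sharp. For an arbitrary bounded set (J) may fail at small scales, so the results of \cite{U} are not contained in ours.

\medskip
The proof of (\ref{2}) in \cite{GyS} uses the boundary Harnack principle to show that a Doob transform of the killed motion satisfies the parabolic Harnack inequality. This route is closed here, and we operate on paths instead. By (J), a point free at a small scale $\rho$ is connected to some cube of unit scale at a cost polynomial in $\rho$. Given a path, we take the coarsest scale at which it frequently meets free points and label these points by their cubes. We then erase the portions between the first and last occurrences of a label. What remains is a chain of short links, which the weights $\om$ control. If the scale is very small, some erased portion has exponentially small probability, and this pays for the polynomial costs. The same operation, applied to the paths that make up $g^{V_Q}$, shows that each step of a chain can be made quickly. This gives the lower bound.

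Playing an exponentially small probability against a polynomial Harnack constant is the idea of the box argument of Bass and Burdzy \cite{BB}; its capacitary form is due to Aikawa \cite{Ai}. Labelling by boundedly many nearby cubes is suggested by the reference points of \cite{AHL,An}. The use of complex time in Lemma \ref{L22} is in the spirit of Coulhon and Sikora \cite{CS}.

Section 2 contains lower bounds at free points. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4. The classical facts we use are stated in Section 5. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$ in Section 2.1, and only on $d,M,L$ in Sections 2.2 and 3.

\section{Lower bounds at free points}

\subsection{Case of two points free at the same scale}

Nothing is assumed about $A$ in this subsection.

\begin{lem}\label{L21}
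The constant $\eta\in(0,\frac14]$ can be chosen so that the following holds. If $w,w'\in\Om$, $h_s(w)\vee h_s(w')\le2\eta$, $|w-w'|\le s$ and $V\supset U(w,s)\cup U(w',s)$, then
$$q^V_t(w,w')\ge c\,s^{-d}\qquad(s^2\le t\le4s^2).$$
\end{lem}

\pf Let $s=1$ and let $E$ be the ball of radius $1/4$ about the midpoint of $w,w'$. Let $k$ be the density at time $t/2$ of the motion started at $w$ and killed only on leaving $U(w,1)$. Then $k\ge2c_1$ on $E$, with $c_1=c_1(d)>0$. The function $k-q^{U(w,1)}_{t/2}(w,\cdot)$ is non-negative and has integral at most $2\eta$. If $2\eta/c_1\le|E|/3$, it follows that $q^V_{t/2}(w,\cdot)\ge c_1$ on two thirds of $E$. The same holds for $w'$, so $q^V_t(w,w')\ge c_1^2|E|/3$. \qed

\medskip
We record two simple facts. First,
\begin{equation}\label{5}
\big|\{u\in U(w,s)\cap\Om: h_{1/2}(u)\le2\eta\}\big|\ge\tfrac12|U(w,s)|\qquad(w\in\Ga_1,\ s\le\tfrac12).
\end{equation}
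Indeed, $f(u)=P_u[\sigma_A<\sigma_{\partial U(w,1)}]$ is superharmonic in $U(w,1)$, equals $1$ a.e.\ on $A\cap U(w,1)$, and dominates $h_{1/2}$ on $U(w,\frac12)$. Its mean over $U(w,s)$ is at most $\eta$, and Markov's inequality gives (\ref{5}). Secondly, choose an integer $K=K(d)$ with $P_0[\sigma_{\partial U(0,1)}>K]\le\eta/2$. Then
\begin{equation}\label{6}
S_{K\rho^2}(w)\le1-\eta/2\qquad(w\in\Om\setminus\Ga_\rho,\ \rho>0).
\end{equation}

The next lemma bounds the price of making a transition faster.

\begin{lem}\label{L22}
Let $\nu,\nu'$ be probability measures, $V$ an open set and $F(t)=\iint q^V_t\,d\nu\,d\nu'$. If $F(T)\ge aT^{-d/2}$ with $0<a\le1$, then for every $0<\th\le1$ there is $t\in[\th T/2,\th T]$ with $F(t)\ge a^{C/\th}\,T^{-d/2}$.
\end{lem}

\pf Let $T=1$. By Theorem A.1, $f(z)=z^dF(z)$ is analytic in the disc $|z-1|<1$. There $|z|^2<2\,{\rm Re}\,z$, so $|f|\le1$. A planar Brownian motion started at the centre hits $I=[\th/2,\th]$ before leaving the disc with probability at least $c\th$. (It reaches the disc with diameter $I$ with probability at least $c\th$, and from there it hits $I$ with probability at least $c$.) Theorem A.2 gives $a\le f(1)\le(\max_If)^{c\th}$. Finally $F\ge f$ on $I$. \qed

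\begin{lem}\label{L23}
If $u,u'\in\Ga_1$, $|u-u'|\le\frac14$ and $V\supset U(u,1)$, then $q^V_t(u,u')\ge e^{-C/t}$ for $0<t\le1$.
\end{lem}

\pf Let $E$ and $E'$ be the sets in (\ref{5}) for $w=u$ and $w=u'$, with $s=\sqrt t/8$. Both have measure at least $ct^{d/2}$. Lemma \ref{L21} at scale $1/2$ gives $q^V_1\ge c$ on $E\times E'$. By Lemma \ref{L22} there is $t'\in[t/4,t/2]$ such that the mean of $q^V_{t'}$ over $E\times E'$ is at least $e^{-C/t}$. Put $t''=(t-t')/2$. Lemma \ref{L21} at scale $\sqrt t/2$ gives $q^V_{t''}(u,\cdot)\ge ct^{-d/2}$ on $E$ and $q^V_{t''}(\cdot,u')\ge ct^{-d/2}$ on $E'$. Now use the Chapman--Kolmogorov equation with $t=t''+t'+t''$. \qed

\subsection{Case of two points free at different scales}

By scaling it suffices to prove Theorem \ref{T1} for $t=1\le R^2$. From here to the end of Section 3 we assume (J) with $R\ge1$, take the cubes of scale $r=1$, and drop the index $r$.

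\begin{lem}\label{L24}
Let $\rho=2^{-m}$ with $m\ge1$, and let $0<\th\le1$. Put $\mu=\rho^Ce^{-C/\th}$ with $C$ large enough. For every $w\in\Ga_\rho$ there is a cube $Q$ such that $|w-z_Q|\le M+1$, $|Q^*|\ge\mu$ and
$$q_t^{U(z_Q,2M+3)}(w,u)\ge\mu\qquad(u\in Q^*,\ \th/8\le t\le1).$$
\end{lem}

\pf Put $V=U(w,M)$, $s_i=2^i\rho$ and $E_i=\Ga_{s_i}\cap U(w,Ms_i)$ for $0\le i\le m$. Let $i<m$ and $u\in E_i$. Since $U(u,Ms_i)\subset U(w,Ms_{i+1})\subset V$, condition (J) gives
$$\int_0^\infty P_u[B_t\in E_{i+1},\,t<\tau_{U(u,Ms_i)}]\,dt\ge s_i^2/M.$$
The integrand is at most $1\wedge Ce^{-ct/s_i^2}$. Hence the integral over $[s_i^2/C,Cs_i^2]$ is at least $s_i^2/2M$ for a suitable $C$. So for any probability measure $\nu$ on $E_i$ there is $T\asymp s_i^2$ with $P_\nu[B_T\in E_{i+1},T<\tau_V]\ge c$. In particular $|E_{i+1}|\asymp s_i^d$.

Apply Lemma \ref{L22} with $\nu'$ uniform on $E_{i+1}$ and with $1\wedge(\th s_i/16T)$ in place of $\th$. We obtain a time $t_i$ such that
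$$c\,\th s_i^2\le t_i\le\th s_i/16,\qquad P_\nu[B_{t_i}\in E_{i+1},\,t_i<\tau_V]\ge c\,e^{-Cs_i/\th}.$$
Start from the unit mass at $w$, and at each step take as the next $\nu$ the law of $B_{t_i}$ conditioned on this event. Since $\sum_{i<m}s_i\le1$, the time $t_*=\sum t_i$ satisfies $c\th\le t_*\le\th/16$, and
$$P_w[B_{t_*}\in E_m,\,t_*<\tau_V]\ge c^me^{-C/\th}.$$
Boundedly many cubes meet $V$. For one of them the same bound, with other constants, holds with $Q^*$ in place of $E_m$. As $q^V_{t_*}\le C\th^{-d/2}$, this bounds $|Q^*|$ from below. Lemma \ref{L23}, applied in $Q^*$ for the remaining time $t-t_*\in[\th/16,1]$, gives the bound on the density. \qed

\n{\sc Remark 2.} Suppose that (J) holds with $\Ga_{2r}$ replaced by a Borel subset $D_{2r}$. Then Lemma \ref{L24} holds with $Q^*=Q\cap D_1$: replace $\Ga_{s_i}$ by $D_{s_i}$ for $i\ge1$. Section 3 uses only Lemma \ref{L24} and the inclusion $Q^*\subset Q\cap\Ga_1$. So Theorem \ref{T1} holds for this choice of $Q^*$ too.

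\section{Upper and lower bounds at arbitrary points}

\subsection{Decomposition of a path}

Fix $T\ge1$ and $0<\th\le1$. Let $N$ be the largest number of centres $z_Q$ in a closed ball of radius $M+2$. Let $\Lambda\ge2(N+2)^2$ be a fixed power of $2$ and put $\e_k=\Lambda^{-k}$. Let $k_0$ be the least $k\ge1$ with $(N+1)\e_k^3\le\th/4$, so that $1/\e_{k_0}\le C/\th$.

For $k\ge k_0$ apply Lemma \ref{L24} with $\rho=\e_k^2$, and write $\mu_k$ for its constant $\mu$. Label each $w\in\Ga_\rho$ by the first cube, in a fixed enumeration, that satisfies the lemma. Let $G_k(Q)$ be the Borel set of points with label $Q$. By the choice of $N$,
\begin{equation}\label{7}
\mbox{points within distance $1$ of a common point carry at most $N$ labels.}
\end{equation}

Let $\ga:[0,T]\to\Om$ be continuous. A {\it $k$-visit} is a time $s\in(0,T)$ that is a multiple of $\e_k^4$ and satisfies $\ga(s)\in\Ga_{\e_k^2}$. Its label is that of $\ga(s)$. We call $\ga$ {\it $k$-regular} if every closed interval $I\subset[0,T]$ of length $\e_k^3$ contains a $k$-visit and satisfies $\diam\ga(I)\le\e_k$. Almost every path of a Brownian bridge that avoids $A$ is $k$-regular for all large $k$, because it is at positive distance from $A$ and is H\"older continuous of order $2/5$. The {\it level} of $\ga$ is the least $k\ge k_0$ for which it is $k$-regular.

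For $k>k_0$ write $\e=\e_{k-1}$. We call a time interval {\it $k$-defective} if it contains an interval $I$ of one of two kinds:
$$|I|\le\e^3\ \mbox{ and }\ \diam\ga(I)\ge\frac{\e}{2N+2};\qquad
|I|\ge\frac{\e^3}{2N+2}\ \mbox{ and $I$ has no $(k-1)$-visit}.$$

\begin{lem}\label{L31}
Let $\ga$ have level $k$. There are $n\ge1$, distinct cubes $Q_1,\dots,Q_n$ and $k$-visits $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$ with the following properties. Here the intervals $[\alpha_i,\beta_i]$ are called stays, and the $n+1$ complementary intervals of $[0,T]$ are called links.

{\rm (a)} $\ga(\alpha_i),\ga(\beta_i)\in G_k(Q_i)$.

{\rm (b)} Each link has length at most $\th/4$, and its image has diameter at most $1/2$.

{\rm (c)} $\sum_i|\ga(\beta_i)-\ga(\alpha_i)|\ge\frac12\lfloor n/(N+1)\rfloor$.

{\rm (d)} If $k>k_0$, then some stay is $k$-defective.
\end{lem}

\pf Let $\alpha_1$ be the first $k$-visit and $\beta_1$ the last one with the same label. Let $\alpha_2$ be the first $k$-visit after $\beta_1$ and $\beta_2$ the last one with its label. Continue until no visit is left. The labels obtained are distinct. The gaps between these intervals, including the initial and final gaps, contain no visit in their interior. So each has length at most $\e_k^3$ and an image of diameter at most $\e_k$.

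Some of the intervals may be single points. By (\ref{7}) at most $N$ consecutive ones are, since $N\e_k\le1$. Discard them, merge the adjacent gaps, and renumber. Each link now has length at most $(N+1)\e_k^3$ and an image of diameter at most $(N+1)\e_k$. This gives (a) and (b), and $n\ge1$ because $T\ge1$.

Suppose the displacements of $N+1$ consecutive stays had sum less than $1/2$. As $N(N+1)\e_k\le1/2$, their initial points would lie within distance $1$ of the first, contrary to (\ref{7}). This proves (c).

If $k>k_0$, then $\ga$ is not $(k-1)$-regular. So, with $\e=\e_{k-1}$, there is an interval $I'$ such that either

\smallskip
$\bullet$ $|I'|\le\e^3$ and $\diam\ga(I')=\e$, or

$\bullet$ $|I'|=\e^3$, $\diam\ga(I')\le\e$ and $I'$ has no $(k-1)$-visit.

\smallskip\noindent
Of the stays that meet $I'$, all but at most one begin in $I'$. By (\ref{7}), $I'$ thus meets at most $N+1$ stays and $N+2$ links. By the choice of $\Lambda$, these links have total length at most $\e^3/2$, and the diameters of their images add up to at most $\e/2$. Hence one of the stays contains the part of $I'$ required in (d). \qed

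\medskip
Let $V$ be either $\R^d$ or a ball of radius $L$. Put $\la=0$ in the first case, and in the second let $\la>0$ be as in Theorem A.1. The {\it weight} of a set of paths of duration $s$ from $w$ to $w'$ is $p_s(w'-w)$ times the probability that the Brownian bridge belongs to this set and stays in $V\setminus A$. The total weight is $q^V_s(w,w')$. When paths are cut at fixed times, the Markov property says that the weights of the pieces multiply and are integrated over the intermediate positions.

\begin{lem}\label{L32}
Fix a time interval in $(0,T)$ of length $s\ge\e_k^4$. The weight of all paths on it from $w$ to $w'$ is at most
$$C\e_k^{-2d}\min\big\{e^{-|w-w'|^2/2s},\,e^{-\la s}\big\}.$$
If $k>k_0$, the weight of those for which it is $k$-defective is at most $CTe^{-c/\e_k}$.
\end{lem}

\pf The first bound follows from Theorem A.1. For the second, note that one half of the interval carries at least half of the diameter, or of the length, of the defect. By time reversal we may treat the first half. The density for the other half is at most $C\e_k^{-2d}$. So it suffices to bound the probability that the motion started at $w$ survives the first half and has such a defect in it.

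Let $\e=\e_{k-1}$. An oscillation of size $c\e$ within time $\e^3$ occurs somewhere with probability at most $CT\e^{-3}e^{-c/\e}$. A defect of the second kind means that the motion is alive and outside $\Ga_{\e^2}$ at $c/\e-1$ or more consecutive terms of a given progression with step $\e^4$. Apply (\ref{6}) at every $K$-th term. For each of the at most $CT\e^{-4}$ choices of the first term, the probability is at most $Ce^{-c/\e}$. The powers of $\e$ are absorbed in the exponential. \qed

\subsection{Upper bounds}

Define $\om^\th$ and $\Pi^\th$ in the same way as $\om$ and $\Pi$, with $g^{V_Q}$ replaced by $\int_0^\th q_t^{V_Q}dt$. Clearly $\Pi^\th\le\Pi$.

\begin{prop}\label{P31}
For $T\ge1$, $0<\th\le1$ and $x,y\in\Om$,
$$q^V_T(x,y)\le e^{-\la T/3}\sum_{n\ge1}\big(nTe^{1/\th}\big)^{Cn}e^{-cn^2/T}\max_{\bQ=(Q_1,\dots,Q_n)}\Pi^\th(x,\bQ,y).$$
If $V$ is a ball of radius $L$, the sum may be restricted to $n\le n_0$, where $n_0=n_0(d,M,L)$.
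\end{prop}

\pf Put $\chi_{k_0}=1$ and $\chi_k=e^{-c/\e_k}$ for $k>k_0$, with $c$ small enough. Classify the paths by their level $k$ and by the data of Lemma \ref{L31}: the number $n$, the cubes, the times $\alpha_i,\beta_i$ and, if $k>k_0$, the index of a defective stay. Given $k,n,\bQ$, there are at most $n(T\e_k^{-4})^{2n}$ classes. We bound the weight of one class by cutting at the times $\alpha_i,\beta_i$.

{\it The stays.} Let $w_i,w_i'$ be the positions at $\alpha_i,\beta_i$ and let $s_i=\beta_i-\alpha_i$. By (b), $\sum s_i\ge T-n$. By (c) and the Schwarz inequality,
$$\sum_i\frac{|w_i-w_i'|^2}{s_i}\ge\frac1T\Big(\sum_i|w_i-w_i'|\Big)^2\ge\frac{cn^2}T-C.$$
The product of the weights of the stays has three bounds by Lemma \ref{L32}: the Gaussian one, the one with $\la$, and, for $k>k_0$, the one that uses the defect. Taking their geometric mean, we find that the product is at most
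\begin{equation}\label{8}
(CT\e_k^{-2d})^n\,\chi_k\,e^{-cn^2/T-\la T/3}.
\end{equation}
This bound does not depend on the positions. The remaining integral therefore splits into one factor for each link.

{\it The links.} Let $\ell_s(w,w')$ be the weight of the paths of duration $s\le\th/4$ and diameter at most $1/2$. It is symmetric, and $\ell_s(w,w')\le q_s^{U(w',1)}(w,w')$. Suppose that
$$J:=\int_{G_k(Q')}\int_{G_k(Q)}\ell_s(w,w')\,dw'dw>0.$$
Then $|z_Q-z_{Q'}|\le2M+3$. Hence $V_Q$ contains the balls of Lemma \ref{L24} for both $Q$ and $Q'$, as well as $U(w',1)$ for $w'\in G_k(Q)$. For $t\in[\th/2,\th]$ split $t$ as $\frac{t-s}2+s+\frac{t-s}2$ and use Lemma \ref{L24} on the first and last parts. This gives $q^{V_Q}_t(u',u)\ge\mu_k^2J$ for $u'\in Q'^*$ and $u\in Q^*$. Integrating over $t,u,u'$ we get
$$J\le2\th^{-1}\mu_k^{-4}\,\om^\th(Q',Q).$$
In the same way, splitting $t$ as $s+(t-s)$,
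$$\int_{G_k(Q)}\ell_s(x,w)\,dw\le2\th^{-1}\mu_k^{-2}\,\om^\th(x,Q),$$
and likewise for $y$.

Together with (\ref{8}), these bounds show that the paths with given $k,n,\bQ$ have weight at most
$$\big(Te^{1/\th}/\e_k\big)^{Cn}\,\chi_k\,e^{-cn^2/T-\la T/3}\,\Pi^\th(x,\bQ,y).$$
We have $\sum_{k\ge k_0}\e_k^{-Cn}\chi_k\le(ne^{1/\th})^{C'n}$, since $1/\e_{k_0}\le C/\th$ and $\sup_{v>0}v^je^{-cv}\le(j/c)^j$. Also $\Pi^\th(x,\bQ,y)$ is non-zero for at most $C^n$ chains of length $n$. Summing over $k$ and $\bQ$ gives the inequality. If $V$ is a ball, the cubes of a class are distinct and their centres are within $M+1$ of $V$, so $n$ is bounded. \qed

\n{\sc Proof of the upper bound in (\ref{3}).} Take $V=\R^d$ and $T=\th=1$ in Proposition \ref{P31}. Since $\sum_n(en)^{Cn}e^{-cn^2/2}<\infty$, the bound holds with $b_2=c/2$. \qed

\n{\sc Proof of (\ref{4}).} Take $V=\R^d$ and $T=1$. In a path of level $k$ single out one stay $[\alpha,\beta]$, a defective one if $k>k_0$. By Lemma \ref{L32}, the paths of level $k$ have weight at most
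$$C\e_k^{-2d}\chi_k\sum_{\alpha<\beta}\ \sum_Q\iint_{G_k(Q)^2}p^A_\alpha(x,w)\,p^A_{1-\beta}(w',y)\,dw\,dw'.$$
For $w,w'\in G_k(Q)$, Lemma \ref{L24} gives $p^A_{\beta-\alpha+\th}(w,w')\ge\mu_k^3$, by passing through $Q^*$ at the middle time. The sets $G_k(Q)$ are disjoint, so the sum over $Q$ is at most $\mu_k^{-3}p^A_{1+\th}(x,y)$. There are at most $\e_k^{-8}$ pairs $(\alpha,\beta)$. Summation over $k\ge k_0$ gives (\ref{4}). \qed

\subsection{The lower bound and proof of Theorem \ref{T1}}

For a cube with $Q^*\ne\emptyset$ put
$$\tilde Q=\{u\in\Om:|u-z_Q|\le\tfrac38,\ h_{1/2}(u)\le2\eta\}.$$
Then $Q^*\subset\tilde Q$, and $|\tilde Q|\ge c$ by (\ref{5}).

\begin{lem}\label{L33}
For $x\in\Om$, $u\in\tilde Q$ and $0<t\le1$,
$$p^A_t(x,u)\ge e^{-C/t}\,\om(x,Q).$$
\end{lem}

\pf Lemma \ref{L21} at scale $1/2$ gives $q_1^{V_Q}(w,u)\ge c$ for $w\in Q^*$. Hence $q^{V_Q}_{T+1}(x,u)\ge c\int_{Q^*}q_T^{V_Q}(x,w)\,dw$ for all $T>0$. Integrate over $T$, and apply Proposition \ref{P31} with $V=V_Q$ and $\th=t/(2n_0+2)$. Since $\la>0$,
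\begin{equation}\label{9}
\om(x,Q)\le C\int_1^\infty q^{V_Q}_T(x,u)\,dT\le e^{C/t}\max_{n\le n_0}\max_{\bQ}\Pi^\th(x,\bQ,u).
\end{equation}
Fix a chain of length $n\le n_0$ and times $t_0,\dots,t_n\in(0,\th)$. Then $s=(t-\sum t_i)/n$ lies in $[t/2n_0,1]$. Split $t$ as $t_0+s+t_1+\dots+s+t_n$, and use Lemma \ref{L23} in $Q_i^*$ on the $i$-th interval of length $s$. We obtain
$$p^A_t(x,u)\ge e^{-C/t}\int_{Q_1^*}p^A_{t_0}(x,\cdot)\ \prod_{i=1}^{n-1}\iint_{Q_i^*\times Q_{i+1}^*}p^A_{t_i}\ \int_{Q_n^*}p^A_{t_n}(u,\cdot).$$
Integration over $t_0,\dots,t_n$ gives $p^A_t(x,u)\ge e^{-C/t}\,\Pi^\th(x,\bQ,u)$, as $\th\le1$. Combine this with (\ref{9}). \qed

\n{\sc Proof of the lower bound in (\ref{3}).} Let $\Pi(x,\bQ,y)>0$ and put $t=1/(n+1)$. Then
$$p^A_1(x,y)\ge\int_{Q_1^*\times\dots\times Q_{n-1}^*\times\tilde Q_n}p^A_t(x,u_1)\prod_{i=1}^{n-1}p^A_t(u_i,u_{i+1})\ p^A_t(y,u_n)\,du_1\cdots du_n.$$
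By Lemma \ref{L33}, the $n+1$ factors are at least $e^{-C(n+1)}$ times $\om(x,Q_1)$, $\om(u_i,Q_{i+1})$ and $\om(y,Q_n)$, respectively. Therefore
$$p^A_1(x,y)\ge e^{-C(n+1)^2}\,|\tilde Q_n|\,\Pi(x,\bQ,y).$$
This completes the proof of Theorem \ref{T1}. \qed

\section{The range of validity}

In this section the constants may also depend on those in the hypothesis at hand.

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, (iii) implies (iv) and (v). Integration over $y$ shows that (v) implies (i). Since $p^A_t(x,x)\le p_{t/3}(0)S_{t/3}(x)^2$, (i) implies the upper bound in (ii). It remains to prove the following three implications.

\n{\it The upper bound in {\rm (ii)} implies {\rm (iii)}.} By scaling, let $w\in\Ga_1$. Lemma \ref{L21} gives $c\le p^A_2(w,w)\le S_1(w)$. For $v>0$, split $S_t(w)$ according as $|B_t-w|>v\sqrt t$ or not. The Schwarz inequality and the hypothesis give
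$$S_t(w)\le Ce^{-v^2/4}+C\big(v^dt^{d/2}p^A_{2t}(w,w)\big)^{1/2}\le Ce^{-v^2/4}+Cv^{d/2}S_{2t}(w).$$
Put $a_j=\log(C_1/S_{2^j}(w))$ with $C_1$ large, and take $t=2^j$, $v=2\sqrt{a_j}$. The first term on the right is then at most half the left side. Hence
$$a_{j+1}\le a_j+C+\tfrac d4\log a_j\le\tfrac32a_j+C'.$$
So $a_j\le C(3/2)^j$, and $S_t(w)\ge e^{-o(t)}$ as $t\to\infty$, uniformly in $w\in\Ga_1$.

Put $K'=4K$. We can now fix $m$ and $c_0>0$ such that $S_{(m+1)K'}(w)\ge4c_0$ for all $w\in\Ga_1$ and $(1-\eta/2)^m\le c_0$. Choose $M$ so large that the motion leaves $U(w,M)$ by time $(m+1)K'$ with probability at most $c_0$. Let $0<s\le K'$. By (\ref{6}), the probability of surviving to time $(m+1)K'$ while being outside $\Ga_2$ at all the times $s+jK'$, $0\le j<m$, is at most $c_0$. Therefore
$$\sum_{j<m}P_w\big[B_{s+jK'}\in\Ga_2,\ s+jK'<\tau_{U(w,M)}\big]\ge2c_0.$$
Integrating over $s$ and enlarging $M$ gives (J).

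\n{\it {\rm (iv)} implies {\rm (iii)}.} A chain with $\Pi_r(x,\bQ,y)>0$ has $|x-y|\le(n+1)(L+1)r$, and all weights are at most $L^2$. Thus, with $a_t(x)=\max_Q\om_{\sqrt t}(x,Q)$, the upper bound in (\ref{3}) gives
\begin{equation}\label{10}
p^A_t(x,y)\le C\,a_t(x)\,t^{-d/2}e^{-c|x-y|^2/t}.
\end{equation}
If $w\in\Ga_r$ and $t=4r^2$, then $p^A_t(w,w)\ge cr^{-d}$ by Lemma \ref{L21}. Hence $\om_{2r}(w,Q)\ge c$ for some $Q$. As $Q^*\subset\Ga_{2r}$ and $V_Q\subset U(w,4Lr)$, this is (J).

\n{\it {\rm (iv)} implies the lower bound in {\rm (ii)}.} Integrating (\ref{10}) gives $S_t(x)\le Ca_t(x)$. The lower bound in (\ref{3}), with $n=1$, gives $p^A_t(x,x)\ge ct^{-d/2}a_t(x)^2$. \qed

\subsection{Proof of Theorem \ref{T3}}

(i) Let $r\le R_0/4\kappa$, $w\in\Ga_r$ and $\rho=\e r$, where $\e$ is small. For any $x\in\Om$ with curve $\ga$, we have $\delta\ge\rho$ on $U(\ga(2\kappa\rho),\rho)$. The free motion from $x$ hits this ball before leaving $U(x,4\kappa\rho)$ with probability at least $c(d,\kappa)$. Repeat this $\lfloor1/4\kappa\e\rfloor$ times. If $\e=\e(d,\kappa)$ is small enough, the motion from $w$ hits $A\cup\{\delta\ge\rho\}$ before leaving $U(w,r)$ with probability at least $3/4$. Since $h_r(w)\le1/4$, it hits $\{\delta\ge\rho\}$ before $\tau_{U(w,r)}$ with probability at least $1/2$.

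The curve from a point with $\delta\ge\rho$ satisfies
$$\delta(\ga(s))\ge\max\{\rho-s,\,s/\kappa\}\ge\rho/(1+\kappa).$$
With probability at least $c(d,\kappa)$ the motion follows it, through a bounded number of balls of radius comparable to $r$, up to $U(\ga(4\kappa r),r)$. It then spends an expected time of at least $cr^2$ in that ball before leaving $U(\ga(4\kappa r),2r)$. On the smaller ball $\delta\ge3r$. So it lies in the union $D_{2r}$ of the cubes of scale $2r$ whose distance from $A$ is at least $2r$. Thus (J) holds with $D_{2r}\subset\Ga_{2r}$ in place of $\Ga_{2r}$, and Remark 2 applies.

(ii) Vertical rays show that $\Om$ is John with $\kappa=1$ and $R_0=\infty$. Let $t=1$, and consider only cubes at distance at least $1$ from $A$. We evaluate $\Phi^b_1$.

For the upper bound, take a chain with $\Pi>0$. If $Q_1$ and $Q_n$ lie on the same side $\pm$, then $\Pi\le C^na_\pm(x)a_\pm(y)$ and $|x-y|\le Cn$. Otherwise two consecutive cubes $Q,Q'$ lie on opposite sides. In that case
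$$\Pi\le C^na_\pm(x)a_\mp(y)\,\om(Q,Q'),\qquad|x-z_Q|+|y-z_Q|\le Cn.$$
In both cases $C^ne^{-b_2n^2}$ yields the required Gaussian factor.

For the lower bound, note that two cubes $Q,Q''$ on the same side can be joined by at most $C(1+|z_Q-z_{Q''}|)$ adjacent cubes: move away from the hyperplane, across, and back. Each such step has weight at least $c$. Join the cube that attains $a_\pm(x)$ to the cube that attains $a_\pm(y)$ to get the first term. For the second, join the cubes that attain $a_\pm(x)$ and $a_\mp(y)$ to the two members of a pair $Q,Q'$ with $\om(Q,Q')>0$. If the pair has the wrong orientation, reflect it in the hyperplane. This leaves $\om(Q,Q')$ unchanged and moves $z_Q$ by a bounded distance. \qed

\section{Classical facts}

The first statement below can be found in \cite[Chapters 1 and 2]{CZ}, and the second theorem in \cite[Section 4.3]{Ra}.

\n{\bf Theorem A.1.} {\it Let $W\subset\R^d$ be open and let $k_t$ be the density of Brownian motion killed on leaving $W$.

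{\rm (i)} $k_t$ is symmetric and continuous on $W\times W$ and satisfies the Chapman--Kolmogorov equation. The ratio $k_t(x,y)/p_t(y-x)$ is the probability that the Brownian bridge from $x$ to $y$ of duration $t$ stays in $W$.

{\rm (ii)} $t\mapsto k_t(x,y)$ extends analytically to ${\rm Re}\,z>0$, with $|k_z(x,y)|\le(2\pi\,{\rm Re}\,z)^{-d/2}$.

{\rm (iii)} If $W$ lies in a ball of radius $L$, then $k_t(x,y)\le(\pi t)^{-d/2}e^{-\la t}$ with $\la=c(d)/L^2$.}

\medskip
Parts (ii) and (iii) follow from (i) and the spectral theorem. If $T_z$ is the killed semigroup on $L^2(W)$, then $k_z(x,y)=\langle T_{z-2s}k_s(x,\cdot),k_s(y,\cdot)\rangle$ and $\|k_s(x,\cdot)\|_2^2\le(4\pi s)^{-d/2}$. Take $s=\frac12{\rm Re}\,z$ for (ii) and $s=t/4$ for (iii).

\n{\bf Theorem A.2} (two-constants theorem). {\it Let $f$ be analytic with $|f|\le1$ in a disc $D$, and let $|f|\le m\le1$ on a closed segment $I\subset D$. Then $|f(z)|\le m^{H(z)}$, where $H(z)$ is the probability that planar Brownian motion started at $z$ hits $I$ before $\partial D$.}

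\end{document}
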